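\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Lemma}             {Lemma}
\newtheorem{Corollary}  [Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}    [Lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark} [Lemma]{Remark}

\newcommand{\op}{\operatorname}
\newcommand{\ov}{\overline}
\newcommand{\B}{\mathbf B}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\tr{tr}

\title[Types of self-dual indecomposable modules]{The types of self-dual indecomposable modules in cyclic and non-cyclic blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $p$-block with cyclic defect groups and $p$ odd, Lassueur and Murray showed that the types of the self-dual indecomposable modules are governed by the modules on the boundary of the stable Auslander-Reiten quiver. We prove this for arbitrary defect groups. For cyclic defect groups we obtain an explicit rule for the type at every prime, including $p=2$. The case $p=2$ follows from a description of the invariant bilinear forms in all real nilpotent $2$-blocks, which also proves a conjecture of Sambale on Frobenius-Schur indicators.
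\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Throughout, $G$ is a finite group, $k$ is an algebraically closed field of characteristic $p>0$, and $\B$ is a block of $kG$ with defect group $D$. We assume that $\B$ is \emph{real}, so that the dual $M^*$ of a $\B$-module $M$ is again a $\B$-module. The Frobenius-Schur indicator of an ordinary character $\chi$ is denoted $\nu(\chi)$.

Suppose that $p$ is odd. Then a self-dual indecomposable $kG$-module $M$ carries a non-degenerate $G$-invariant bilinear form which is symmetric or alternating, and only one of the two possibilities occurs \cite[Proposition 2.1]{W}. We call $M$ \emph{orthogonal} or \emph{symplectic} accordingly, and define its \emph{type} $\eps(M)$ to be $+1$ or $-1$. If $M$ is not self-dual we put $\eps(M):=0$.

When $D$ is cyclic and non-trivial, duality reflects the Brauer tree of $\B$ in a line segment, the \emph{real stem}, which contains the exceptional vertex \cite{Gr}. J.~Murray \cite{Mc} studied the indicators of the characters on the stem, and showed that the exceptional characters have a common indicator $\nu_0\in\{0,\pm1\}$. C.~Lassueur and Murray \cite[Theorems 1 and 2]{LM} then classified the $|D|-1$ non-projective self-dual indecomposable $\B$-modules. They proved that each has the type of one of the two self-dual \emph{hooks}, these being the self-dual modules on the boundary of the stable Auslander-Reiten quiver $\Gamma_s(\B)$. The relevant hook is found by locating the module in $\Gamma_s(\B)$, and its type by a character calculation in $\op N_G(D)$.

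We have three aims: to remove the hypothesis that $D$ is cyclic from the reduction to hooks, to replace the procedure for cyclic $D$ by a closed rule, and to treat the prime $2$.

For arbitrary $D$, we call a non-projective indecomposable module $H$ a \emph{hook} if it has exactly one successor in $\Gamma_s(\B)$. For $p$ odd there is a unique maximal sectional path $H=H[1]\to H[2]\to\cdots$ starting at $H$ (see Subsection~\ref{ssec:AR}). We set
\[
H\langle\ell\rangle:=\Omega^{\ell-1}(H[\ell]),
\]
where $\Omega$ is the Heller operator.

\begin{Theorem}\label{thm:A}
Let $p$ be odd and let $D\ne1$ be arbitrary. Each non-projective indecomposable $\B$-module is isomorphic to $H\langle\ell\rangle$ for a unique hook $H$ and a unique $\ell\geq1$, where we require $\ell<|D|/2$ if $D$ is cyclic. Moreover
\[
\eps(H\langle\ell\rangle)=\eps(H).
\]
So $H\langle\ell\rangle$ is self-dual, orthogonal or symplectic if and only if $H$ is.
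\end{Theorem}

Now let $D$ be cyclic, and draw the real stem horizontally. The composition factors of a non-projective self-dual indecomposable module form a symmetric word. The middle of this word, which we call the \emph{centre} of the module, lies on the real axis, to the right or to the left of the exceptional vertex (see Subsection~\ref{ssec:words}). Let $\eps_+$ and $\eps_-$ be the types of the self-dual hooks at the right and left ends of the stem.

\begin{Theorem}\label{thm:B}
Let $p$ be odd and let $D\neq1$ be cyclic.
\begin{enumerate}[\rm(1)]
\item A non-projective self-dual indecomposable $\B$-module has type $\eps_+$ if its centre is on the right, and type $\eps_-$ if its centre is on the left.
\item The real non-exceptional characters on the right have indicator $\eps_+$, and those on the left have indicator $\eps_-$.
\item $\eps_++\eps_-=2\nu_0$.
\end{enumerate}
In particular, if $\nu_0\neq0$ then all $|D|-1$ of these modules have type $\nu_0$, and if $\nu_0=0$ then exactly half of them are orthogonal.
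\end{Theorem}

So if $\B$ has a real irreducible character, all types can be read off the Brauer tree and the indicators, with no reference to a local subgroup. If it has none, the types are determined up to one common sign, for which the local calculation of \cite{LM} is still needed. Parts (2) and (3) also show that the indicators on the two sides are opposite whenever $\nu_0=0$. This is proved in \cite[Theorem 1(iv)]{Mc} under the extra hypothesis that each side has an odd number of vertices.

Next let $p=2$. Here a self-dual indecomposable module need not have a non-degenerate invariant symmetric form. A module has \emph{quadratic type} if it has an invariant quadratic form with non-degenerate polarization. Following R.~Gow, a real non-principal block has an \emph{extended defect group} $E$, which contains $D$ with index $2$; we recall the definition in Section~\ref{sec:two}. If $D$ is cyclic then $\B$ has one indecomposable module $M_n$ of each composition length $n=1,\dots,|D|$, and no others. So all of these are self-dual.

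\begin{Theorem}\label{thm:C}
Let $p=2$ and let $D\ne1$ be cyclic. If $\B$ is non-principal, then $M_n$ has quadratic type if and only if one of the following holds:
\begin{enumerate}[\rm(1)]
\item $E$ splits over $D$, and $n$ is even or less than the number of involutions in $E\setminus D$;
\item $E$ is cyclic and $n$ is odd;
\item $E$ is generalized quaternion and $n\leq|D|/2$.
\end{enumerate}
If $\B$ is principal, then $M_n$ has quadratic type if and only if $n$ is even. Apart from the trivial module, no other $M_n$ has a non-degenerate invariant symmetric bilinear form.
\end{Theorem}

The principal case is the classical one of a single Jordan block, and is included for completeness. A $2$-block with cyclic defect groups is nilpotent, and we deduce Theorem~\ref{thm:C} from a result on all nilpotent blocks. Fix $t\in E\setminus D$. A \emph{twisted form} on a $D$-module $V$ is a bilinear form $\gamma$ such that $\gamma(ux,tut^{-1}y)=\gamma(x,y)$ for all $u\in D$ and $x,y\in V$. Then $\gamma^\dagger(x,y):=\gamma(y,t^2x)$ is also a twisted form. Let $(K,\cO,k)$ be a sufficiently large $p$-modular system, and let $\hat\B$ be the block of $\cO G$ lifting $\B$.

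\begin{Theorem}\label{thm:D}
Let $p=2$ and let $\B$ be real, nilpotent and non-principal. There is a Morita equivalence $V\mapsto P\otimes_{\cO D}V$ from $\cO D$ to $\hat\B$ with the following properties.
\begin{enumerate}[\rm(1)]
\item For each $kD$-module or $KD$-module $V$, there is a linear bijection from the twisted forms on $V$ to the $G$-invariant bilinear forms on $P\otimes_{\cO D}V$. Non-degenerate forms correspond to non-degenerate forms, and $\dagger$ corresponds to transposition.
\item The induced bijection $\op{Irr}(D)\to\op{Irr}(\B)$, $\psi\mapsto\chi_\psi$, preserves heights, and
\[
\nu(\chi_\psi)=\frac1{|D|}\sum_{s\in E\setminus D}\psi(s^2).
\]
\end{enumerate}
\end{Theorem}

Part (2) is Conjecture B of B.~Sambale \cite{S}. It is due to Murray for $D$ cyclic \cite{Ma} or dihedral (see \cite{S}), and Sambale proved it for $D$ abelian and for $G$ solvable. As far as we know, the general case has remained open.

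Section~\ref{sec:prelim} collects the known results that we use for odd $p$. Theorem~\ref{thm:A} is proved in Section~\ref{sec:general}, by constructing a form on the middle term of an almost split sequence. This construction is used again in Section~\ref{sec:cyclic} to prove Theorem~\ref{thm:B}. Section~\ref{sec:two}, which is independent of these two sections, contains the proofs of Theorems~\ref{thm:D} and~\ref{thm:C}.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{General notation}

Modules are finitely generated. We write $a\mapsto a^\circ$ for the anti-automorphism of a group algebra which inverts the group elements. A bilinear form $\beta$ is \emph{$\eps$-symmetric} if $\beta(w,v)=\eps\beta(v,w)$ for all $v,w$. The fixed points and coinvariants of a $G$-module $X$ are denoted $X^G$ and $X_G$. The norm map $X_G\to X^G$ has kernel $\hat H^{-1}(G,X)$, and is bijective if $X$ is projective.

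The following is well known; compare \cite{GWb}.

\begin{Lemma}\label{lem:multone}
Let $X=L\oplus Y$ be a $kG$-module, where $L$ is indecomposable, self-dual and not isomorphic to a summand of $Y$. Then each non-degenerate invariant bilinear form on $X$ is non-degenerate on $L$.
\end{Lemma}

\begin{proof}
The form gives an isomorphism $\phi:L\oplus Y\to L^*\oplus Y^*$, with inverse $\psi$, say. In matrix notation $1_L=\psi_{11}\phi_{11}+\psi_{12}\phi_{21}$. The second term is not invertible, as $L$ is not a summand of $Y^*$. Since $\op{End}_{kG}(L)$ is local, the first term is invertible. So $\phi_{11}$ is injective.
\end{proof}

From here to the end of Section~\ref{sec:cyclic}, $p$ is odd and $D\neq1$. A projective indecomposable module has the type of its head \cite[Proposition 2.2]{W}, so we consider only non-projective modules. We need the theorem of Thompson and Willems \cite[Theorem 2.8]{W}:
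\begin{enumerate}
\item[(TW)] If $S$ is a self-dual irreducible $kG$-module and $\chi$ is a real irreducible character with odd decomposition number $d_{\chi S}$, then $\eps(S)=\nu(\chi)$.
\end{enumerate}

\subsection{The stable Auslander-Reiten quiver}\label{ssec:AR}

The Auslander-Reiten translate is $\tau=\Omega^2$. If $D$ is cyclic and $\B$ has $e$ irreducible modules, then $\Gamma_s(\B)\cong\mathbb ZA_{|D|-1}/\langle\tau^e\rangle$; see \cite[\S6.5]{B}. Otherwise $\B$ is wild, as $p$ is odd. By a theorem of K.~Erdmann \cite{E}, every component of $\Gamma_s(\B)$ then has tree class $A_\infty$, and so is $\mathbb ZA_\infty$ or a tube $\mathbb ZA_\infty/\langle\tau^n\rangle$.

In all cases the hooks are the modules in the end rows. For a hook $H$, let $H=H[1]\to H[2]\to\cdots$ be the path which moves one row further from that of $H$ at each step, and put $H[0]:=0$. Call $\ell\geq1$ \emph{admissible} if $D$ is non-cyclic or $\ell<|D|/2$. As $|D|-1$ is even, each non-projective indecomposable module is $H[\ell]$ for a unique hook $H$ and a unique admissible $\ell$. The almost split sequence starting at $H[\ell]$ has middle term
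\begin{equation}\label{E:mesh}
H[\ell+1]\oplus(\Omega^{-2}H)[\ell-1]\oplus(\text{projective}).
\end{equation}
Also $\Omega$ is an automorphism of $\Gamma_s(\B)$. So it permutes the hooks, and $\Omega(H[\ell])\cong(\Omega H)[\ell]$.

\subsection{Corners and words}\label{ssec:words}

Suppose that $D$ is cyclic. We refer to \cite[\S4.18, \S6.5]{B} for Brauer trees. The tree of $\B$ has $e$ edges, identified with the irreducible modules, and its exceptional multiplicity is $m=(|D|-1)/e$. As in \cite{LM}, we embed it in $\mathbb C$ so that duality is complex conjugation and the exceptional vertex is $0$. If $m=1$, we declare any vertex of the real stem to be exceptional. A vertex $v$ has valency $d_v$ and multiplicity $m_v$, where $m_0=m$ and $m_v=1$ for $v\ne0$.

The edges at $v$ cut a small disc about $v$ into $d_v$ sectors, which we call \emph{corners}. Let $c$ be a corner at $v$, leading counterclockwise from the edge $S$ to the edge $T$. Turning $m_v$ times counterclockwise about $v$, from $c$ back to $c$, we meet the composition factors of a uniserial module $H_c$ with head $T$ and socle $S$. The modules $H_c$ are the hooks. They form a single $\Omega$-orbit, which contains an irreducible module \cite{Gr}. Exactly two corners are fixed by the reflection, namely those through which the real axis leaves the stem. We denote them by $c_+$ (right end) and $c_-$ (left end). So $H_\pm:=H_{c_\pm}$ are the self-dual hooks, and $\eps_\pm=\eps(H_\pm)$.

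If $m_vd_v>1$, we regard $c$ as an \emph{arrow} $S\to T$ at $v$. A \emph{word} is a sequence of edges $S_1,\dots,S_n$ in which neighbours are joined by an arrow $S_j\to S_{j+1}$ or $S_j\leftarrow S_{j+1}$, subject to two conditions. Consecutive arrows lie at the same vertex if and only if they point the same way; and a run of arrows at $v$ has fewer than $m_vd_v$ members. By the classification of G.~Janusz \cite[\S5]{Ja}, the words, up to reading backwards, parametrize the non-projective indecomposable $\B$-modules. A word is a Janusz path with all composition factors written in, or a string in the sense of \cite{BR}. We use the following facts.
\begin{enumerate}[\rm(W1)]
\item If the word of $M$ contains $S_j\to S_{j+1}$, then $M$ has a submodule with word $S_{j+1},\dots,S_n$, and the quotient has word $S_1,\dots,S_j$.
\item The head of $M$ is multiplicity free.
\item If $M$ is self-dual, then $S_{n+1-j}\cong S_j^*$ for all $j$, and the $j$-th and $(n-j)$-th arrows are mirror images of each other and point the same way.
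\end{enumerate}
Here (W1) is part of the construction of $M$. Fact (W2) holds because an edge occurs at most twice on a Janusz path, and then once in the head and once in the socle. Fact (W3) restates \cite[Theorem 1]{LM}, in the precise form given in Section~4 of that paper.

Let $M$ be self-dual. Its \emph{centre} is the middle edge of its word if $n$ is odd, and the middle arrow if $n$ is even. By (W3), the centre is an edge of the real stem or one of $c_\pm$. We say that $c_+$ and the edges on the positive real axis are \emph{on the right}, and that $c_-$ and the edges on the negative real axis are \emph{on the left}.

\section{Arbitrary blocks in odd characteristic}\label{sec:general}

For a non-projective indecomposable module $M$, let $\mathcal A(M)$ be the middle term of the almost split sequence
\[
0\to\Omega M\to\mathcal A(M)\to\Omega^{-1}M\to0 .
\]
The dual sequence is almost split, so $\mathcal A(M)^*\cong\mathcal A(M^*)$. The next proof takes the usual description of this sequence by Tate duality, and keeps track of its symmetry.

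\begin{Proposition}\label{prop:middle}
If $M$ is self-dual of type $\eps$, then $\mathcal A(M)$ has a non-degenerate invariant $\eps$-symmetric form.
\end{Proposition}

\begin{proof}
Set $Y:=\Omega M$, so that $Y^*\cong\Omega^{-1}M$. Identify $Y\otimes Y$ with $\op{Hom}_k(Y^*,Y)$ by $(y\otimes y')(f)=f(y')y$. Then $\op{Ext}^1_{kG}(Y^*,Y)=H^1(G,Y\otimes Y)$, and $\op{End}_{kG}(Y)$ acts through the first tensor factor. A non-zero class is almost split if it is annihilated by the radical of $\op{End}_{kG}(Y)$; see \cite[\S V.2]{ARS}. We write $s$ for any map which interchanges two tensor factors. We first find an almost split class $\zeta$ with $s\zeta=-\eps\zeta$.

The space $(M\otimes M)_G$ is dual to the space of invariant bilinear forms on $M$. As $M\cong M^*$ and $\op{End}_{kG}(M)$ is local, the degenerate invariant forms make up a hyperplane. Choose $\xi\in(M\otimes M)_G$ with this hyperplane as its kernel. Transposition preserves the hyperplane, and multiplies some non-degenerate form by $\eps$. So $s\xi=\eps\xi$. If $\phi\in\op{End}_{kG}(M)$ is not invertible, then $\gamma(\phi(-),-)$ is degenerate for all $\gamma$. So $(\phi\otimes1)\xi=0$. Finally, the norm of any bilinear form on $M$ corresponds to a map $M\to M^*$ which factors through a projective module. It is therefore degenerate, and annihilated by $\xi$. This means that $\xi$ has norm zero, that is, $\xi\in\hat H^{-1}(G,M\otimes M)$.

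Tensor the sequence $0\to Y\to P(M)\to M\to0$ with itself, where $P(M)$ is the projective cover. This gives a $3\times3$ diagram with exact rows and columns. Let $\delta_1$ and $\delta_2$ be the connecting maps in Tate cohomology for the first and second factor. They are isomorphisms, as the middle terms are projective. They anticommute, as in any such diagram, and $s\delta_1=\delta_2s$ by naturality. So $\zeta:=\delta_1\delta_2\xi$ is a non-zero element of $H^1(G,Y\otimes Y)$, and
\[
s\zeta=\delta_2\delta_1s\xi=-\eps\zeta .
\]
A non-invertible endomorphism $\psi$ of $Y$ extends to $P(M)$, and induces a non-invertible endomorphism $\phi$ of $M$. Then $(\psi\otimes1)\zeta=\delta_1\delta_2(\phi\otimes1)\xi=0$. So $\zeta$ is almost split.

Let $\kappa:G\to Y\otimes Y$ be a cocycle representing $\zeta$. Replacing it by $(\kappa-\eps s\kappa)/2$, we may assume that $s\kappa_g=-\eps\kappa_g$ for all $g\in G$. Then $\mathcal A(M)$ is the space $Y\oplus Y^*$ with action $g(y,f)=(gy+\kappa_g(gf),gf)$. The form
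\[
\beta\big((y,f),(y',f')\big):=f'(y)+\eps f(y')
\]
is non-degenerate and $\eps$-symmetric. Applying $g$ to both arguments changes its value by $(gf'\otimes gf)(\kappa_g+\eps s\kappa_g)=0$. So $\beta$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We have $H\langle\ell\rangle\cong(\Omega^{\ell-1}H)[\ell]$, and $\Omega^{\ell-1}$ permutes the hooks. So the first assertion follows from Subsection~\ref{ssec:AR}. Put $H\langle0\rangle:=0$, and suppose that $\ell$ and $\ell+1$ are admissible. Applying \eqref{E:mesh} to $\Omega(H\langle\ell\rangle)\cong(\Omega^\ell H)[\ell]$ gives
\begin{equation}\label{E:recursion}
\mathcal A(H\langle\ell\rangle)\cong H\langle\ell+1\rangle\oplus H\langle\ell-1\rangle\oplus(\text{projective}).
\end{equation}
Now $H^*$ is a hook and $\mathcal A$ commutes with duality. So \eqref{E:recursion} and induction give $H\langle\ell\rangle^*\cong H^*\langle\ell\rangle$ for all admissible $\ell$. By uniqueness, $H\langle\ell\rangle$ is self-dual if and only if $H$ is.

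Suppose that $H$ is self-dual. By Proposition~\ref{prop:middle}, the module \eqref{E:recursion} has a non-degenerate invariant $\eps(H\langle\ell\rangle)$-symmetric form. Its summand $H\langle\ell+1\rangle$ is self-dual and occurs once. So $\eps(H\langle\ell+1\rangle)=\eps(H\langle\ell\rangle)$, by Lemma~\ref{lem:multone}. As $H\langle1\rangle=H$, the theorem follows.
\end{proof}

\begin{Corollary}
Let $D$ be non-cyclic. If $\B$ has a self-dual indecomposable module of type $\eps$, then it has infinitely many, up to isomorphism.
\end{Corollary}

\begin{proof}
Replacing a projective module by its head, we may assume that the module is some $H\langle\ell\rangle$. Then $H\langle1\rangle,H\langle2\rangle,\dots$ all have type $\eps$.
\end{proof}

\section{Cyclic blocks in odd characteristic}\label{sec:cyclic}

We adopt the notation of Subsection~\ref{ssec:words}. Our first lemma extends an argument which is used for uniserial blocks in \cite[Section 3]{LM}.

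\begin{Lemma}\label{lem:centre}
Two non-projective self-dual indecomposable $\B$-modules with the same centre have the same type.
\end{Lemma}

\begin{proof}
Let $M$ be such a module, with word $S_1,\dots,S_n$ and $n\geq3$. Fix a non-degenerate invariant $\eps(M)$-symmetric form on $M$. By (W3), reading the word backwards if necessary, we may assume that it begins with $S_1\to S_2$ and ends with $S_{n-1}\to S_n$. By (W1) there are submodules $U\subset V\subset M$ such that $U\cong S_n$, $M/V\cong S_1$, and $V/U$ has word $S_2,\dots,S_{n-1}$. Now $M/U^\perp\cong U^*\cong S_1$. So $U^\perp=V$, by (W2), and $V/U$ inherits a non-degenerate $\eps(M)$-symmetric form.

Thus deleting the two ends of the word changes neither the type nor the centre. Repeating this, we reach a module of length $1$ or $2$, which is determined by the centre.
\end{proof}

\begin{Lemma}\label{lem:corner}
If $c_\pm$ is an arrow, then the modules with centre $c_\pm$ have type $\eps_\pm$.
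\end{Lemma}

\begin{proof}
Write $H=H_\pm$, and let $S\to T$ be the arrow $c_\pm$. Then $\Omega^{-1}H=P(S)/H$ is the hook with head $S$ at the other end of the edge $S$. Likewise $\Omega H\subset P(T)$ is the hook with socle $T$ at the other end of $T$. Joining their words by $c_\pm$ gives a word
\[
\underbrace{\cdots\leftarrow S}_{\Omega^{-1}H}\longrightarrow\underbrace{T\leftarrow\cdots}_{\Omega H}\,.
\]
Its module $N$ is indecomposable. So by (W1) there is a non-split sequence $0\to\Omega H\to N\to\Omega^{-1}H\to0$. This is one of the almost split sequences of \cite{BR}. Indeed, $\op{Ext}^1_{kG}(\Omega^{-1}H,\Omega H)$ is dual to the stable endomorphism ring of $H$, which is $k$ because $H$ is a Heller translate of an irreducible module.

So $N\cong\mathcal A(H)$ is self-dual of type $\eps_\pm$, by Proposition~\ref{prop:middle}. The modules $\Omega H$ and $\Omega^{-1}H$ are dual, and so have the same length. Hence $N$ has centre $c_\pm$, and Lemma~\ref{lem:centre} applies.
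\end{proof}

\begin{Lemma}\label{lem:lattice}
Let $c\in\{c_+,c_-\}$ lie at the vertex $v$, and let $U$ be the quotient of $H_c$ of length $d_v$. If $\chi$ is a real irreducible character belonging to $v$, then $\eps(U)=\nu(\chi)$.
\end{Lemma}

\begin{proof}
The uniserial module $U$ makes one full turn about $v$, from $c$ to $c$. So it is self-dual. Let $T$ be its head, and let $\hat P$ be the projective $\cO G$-lattice lifting $P(T)$. As $d_{\chi T}=1$, the lattice $\hat P$ has a unique torsion-free quotient $L$ with character $\chi$.

The reduction $\ov L$ is a quotient of $P(T)$ whose composition factors are the edges at $v$, each taken once. The head of the uniserial submodule $\Omega H_c$ of $\rad P(T)$ is either $T$ or an edge which is not at $v$. Neither occurs in $\rad\ov L$. So $\ov L$ is a quotient of $H_c$, and hence $\ov L\cong U$.

The dual lattice $L^*$ has character $\chi$, and its reduction $U^*\cong U$ has head $T$. So $L^*$ is also a quotient of $\hat P$, whence $L^*\cong L$. The resulting perfect invariant form on $L$ is $\nu(\chi)$-symmetric, as $\chi$ is irreducible. Its reduction is the required form on $U$.
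\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1) and (2)]
Suppose that the stem has an edge on the right. Then its right end is a real non-exceptional character $\chi$, and Lemma~\ref{lem:lattice} gives $\nu(\chi)=\eps(H_+)=\eps_+$. Moving along the stem towards $0$ and applying (TW) at each step, we see that all edges on the right have type $\eps_+$ and all vertices on the right have indicator $\eps_+$. The same argument works on the left. This proves (2). Together with Lemmas~\ref{lem:centre} and~\ref{lem:corner}, it also proves (1).
\end{proof}

To compare the two sides we use a central element of $\B$.

\begin{Proposition}\label{prop:sides}
Let $m\geq2$. Then $\eps_+=\eps_-$ if and only if all exceptional characters in $\B$ are real.
\end{Proposition}

\begin{proof}
Let $Z$ be the centre of the algebra $\B$ and set $I:=Z\cap\soc(\B)$. Then $\dim Z=e+m$. The ideal $I$ annihilates every non-projective indecomposable module. It has a basis $z_S=\sum_{g\in G}\tr_S(g^{-1})g$ indexed by the $e$ edges $S$, and $z_S^\circ=z_{S^*}$.

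Write $d=d_0$. In the basic algebra of $\B$, the sum of the $d$ paths which turn once about $0$ is central. Let $y$ be the corresponding element of $Z$. Then $y^m\in I$, and $y$ has kernel $\soc^d(U)$ on each uniserial module $U$ whose arrows lie at $0$. The hooks at $0$ have length $md$, so $y^{m-1}\notin I$. Comparing dimensions, we get $Z/I\cong k[y]/(y^m)$.

As $m\geq2$, there is a unique sign $\eta$ such that $y^\circ\equiv\eta y$ modulo $y^2Z+I$. We replace $y$ by $(y+\eta y^\circ)/2$, which is a unit multiple of $y$ modulo $I$. The above properties are preserved, and now $y^\circ=\eta y$. So $\eta=1$ if and only if $\circ$ acts trivially on $Z/I$.

Since $p$ is odd, the centre of $\hat\B$ is the direct sum of its two eigenlattices under $\circ$. So the dimension of the $(-1)$-eigenspace in $Z$ is the number of pairs of non-real irreducible characters in $\B$. The dimension of the $(-1)$-eigenspace in $I$ is the number of pairs of edges off the stem. Sending each edge to its end farther from $0$, we see that this is the number of pairs of non-real non-exceptional characters. Thus $\eta=1$ if and only if all exceptional characters are real.

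It remains to show that $\eps_+\eps_-=\eta$. The positive real axis leaves $0$ either along an edge $S$ or through the corner $c_+$. In the first case let $U$ be the uniserial module of length $d+1$ which turns about $0$ from $S$ to $S$. In the second case let $U$ be the uniserial module of length $2d$ which turns twice about $0$ from $c_+$ to $c_+$. These exist and are non-projective, as $m\geq2$. Both $U$ and $U':=U/\soc^d(U)$ are self-dual. In the first case $U$ has its centre on the left and $U'=S$. In the second case $U$ has centre $c_+$ and $U'$ has its centre on the left. So $\eps(U)\eps(U')=\eps_+\eps_-$, by Theorem~\ref{thm:B}(1).

Let $\beta$ be a non-degenerate invariant $\eps(U)$-symmetric form on $U$. Then $(v,w)\mapsto\beta(yv,w)$ is invariant and $\eta\eps(U)$-symmetric, and its radical is $\soc^d(U)$. So $\eps(U')=\eta\eps(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(3) and the last statement]
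Suppose that $m=1$, so that $\nu_0\neq0$. If the stem has an edge on the right, then $\eps_+=\nu_0$ by (TW) and part (1). If not, then $c_+$ lies at $0$ and $\eps_+=\nu_0$ by Lemma~\ref{lem:lattice}. Similarly $\eps_-=\nu_0$.

Now let $m\geq2$. All exceptional characters have indicator $\nu_0$, by \cite[Theorem 1(i)]{Mc}. If $\nu_0=0$, then $\eps_+=-\eps_-$ by Proposition~\ref{prop:sides}. If $\nu_0\ne0$, then $\eps_+=\eps_-$. Moreover (TW) or Lemma~\ref{lem:lattice}, applied at $0$, gives a non-projective indecomposable module of type $\nu_0$. So $\eps_+=\eps_-=\nu_0$, by part (1).

Finally, by Theorem~\ref{thm:A} the non-projective self-dual indecomposable modules are the $(|D|-1)/2$ modules $H_+\langle\ell\rangle$, of type $\eps_+$, and the $(|D|-1)/2$ modules $H_-\langle\ell\rangle$, of type $\eps_-$.
\end{proof}

\begin{Example}
The principal $7$-block of $\op U_3(3)$ has $e=3$ and $m=2$. Labelled by degrees, its Brauer tree is
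\[
\chi_1\ \overset{1}{\text{------}}\ \chi_{27}\ \overset{26}{\text{------}}\ \{\chi_{32},\ov\chi_{32}\}\ \overset{6}{\text{------}}\ \chi_6\,.
\]
The trivial character gives $\eps_-=+1$. As $\nu_0=0$, it follows that $\eps_+=\nu(\chi_6)=-1$. So the non-projective orthogonal indecomposable modules are
\[
1,\qquad 26,\qquad 6\to26\to6,
\]
and the symplectic ones are
\[
6,\qquad 26\to6\to26,\qquad 1\leftarrow26\to6\to26\leftarrow1 .
\]
\end{Example}

\section{Characteristic $2$}\label{sec:two}

In this section $p=2$ and $\B$ is real and nilpotent. Unless stated otherwise, $\B$ is non-principal. We write ${}^tu=tut^{-1}$, and $X^+$ for the sum of a subset $X$ of $G$. We rely on three known results; see \cite[Section 3]{S} for an account of the first.
\begin{enumerate}[\rm(N1)]
\item (Gow, Murray.) The block $\B$ has a real defect class $\mathcal C$, that is, a real conjugacy class in the support of the block idempotent such that the central character of $\B$ is non-zero on $\mathcal C^+$. Let $h\in\mathcal C$. By definition, $E$ is a Sylow $2$-subgroup of $\op N_G(\{h,h^{-1}\})$ and $D=\op C_E(h)$. Then $D$ is a defect group of $\B$, $[E:D]=2$, and $(D,E)$ is unique up to conjugacy. Note that $t\in E\setminus D$ inverts $h$.
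\item (Gow \cite[Theorem 5.1]{Go}.) There is $\chi_0\in\op{Irr}(\B)$ of height zero with $\nu(\chi_0)=1$.
\item (Puig \cite{P}; see \cite[\S8.11]{Li}.) Let $i$ be a primitive idempotent of $\hat\B^D$ whose image under the Brauer homomorphism $\op{Br}_D$ is non-zero. Then $X\mapsto iX$ is a Morita equivalence from $\hat\B$ to $i\hat\B i$. Moreover there is an $\cO D$-lattice $W$ and an isomorphism $i\hat\B i\cong\op{End}_\cO(W)\otimes\cO D$ which sends $ui$ to $u_W\otimes u$, for all $u\in D$. Here $u_W$ is the action of $u$ on $W$.
\end{enumerate}

By (N3), $\B$ has a unique irreducible module $S$, and its irreducible characters have degrees $\psi(1)\dim S$, for $\psi\in\op{Irr}(D)$. So a lattice $L$ affording $\chi_0$ has reduction $S$. By (N2), $L$ has an invariant symmetric form $\langle\ ,\ \rangle$. We scale it to have non-zero reduction, which is then non-degenerate on $S$.

\subsection{Nilpotent blocks}

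The idea of building forms on a projective module from an element which inverts a $2$-regular element comes from the work of Gow, Willems and Murray \cite{GWa,Mb,GM}. We need a form which is also compatible with (N3), and this requires a suitable choice of $i$.

\begin{Lemma}\label{lem:idempotent}
There is a primitive idempotent $i\in\hat\B^D$ with $\op{Br}_D(i)\neq0$, such that $a:=hi$ satisfies $\tr_S(a^\circ t^{-1}at)\ne0$.
\end{Lemma}

\begin{proof}
For $x,y\in(\cO G)^D$ put $F(x,y):=\tr_S(x^\circ t^{-1}yt)$. As $S$ is self-dual, $\tr_S$ is invariant under $\circ$. Also $t^2\in D$ commutes with $x$. So
\[
F(x,y)=\tr_S(t^{-1}y^\circ tx)=\tr_S(y^\circ txt^{-1})=F(y,x).
\]
As $p=2$, it follows that $Q(x):=F(x,x)$ is additive.

By (N1), $|\mathcal C|\chi_0(h)/\chi_0(1)$ is a unit in $\cO$. Both $|\mathcal C|$ and $\chi_0(1)$ have the same $2$-part as $[G:D]$. So $\chi_0(h)$ is a unit, and $\tr_S(h)\neq0$. If $b$ is the identity element of $\hat\B$, then
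\[
Q(hb)=\tr_S(h^{-2})=\tr_S(h)^2\ne0 .
\]
Write $b$ as a sum of primitive idempotents of $\hat\B^D$. By additivity, one of them satisfies $Q(hi)\ne0$.

The kernel of $\op{Br}_D$ is an ideal of $(\cO G)^D$ which is stable under $\circ$. Modulo $J(\cO)$ it is spanned by sums of $D$-conjugation orbits of even length, so $\tr_S$ vanishes on it. Hence so does $Q$, and $\op{Br}_D(i)\neq0$.
\end{proof}

Fix this $i$ and $a$. By (N3) there is a $(\hat\B,\cO D)$-bimodule $P$ which induces a Morita equivalence and satisfies
\[
iP=W\otimes\cO D,\qquad u(w\otimes x)u'=uw\otimes uxu'\quad(u,u'\in D).
\]
It is free as a right $\cO D$-module, and its reduction $\ov P$ is the projective cover of $S$. The lattice $L$ corresponds to a linear character $\lambda$ of $D$. Composing the isomorphism in (N3) with the automorphism $u\mapsto\lambda(u)u$ of $\cO D$, and replacing $W$ by $W\otimes\lambda$, we may assume that $\lambda$ is trivial. So $L=P\otimes_{\cO D}\cO$. Let $\pi:P\to L$ be the natural map.

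\begin{Proposition}\label{prop:beta}
There is a perfect $G$-invariant $\cO$-bilinear form $\beta$ on $P$ such that, for all $v,w\in P$ and $u\in D$,
\begin{equation}\label{E:beta}
\beta(vu,w\,{}^tu)=\beta(v,w)\qquad\text{and}\qquad\beta(w,v)=\beta(vt^2,w).
\end{equation}
\end{Proposition}

\begin{proof}
For $v\in P$ write $iv=\sum_{u\in D}w_u\otimes u$ with $w_u\in W$, and define $\phi:P\to L$ by $\phi(v):=h\,\pi(w_1\otimes1)$. The coefficients of $1$ in $iuv$ and $ivu$ are $uw_{u^{-1}}$ and $w_{u^{-1}}$, and that in $ivD^+$ is $\sum_uw_u$. Also $\pi(vu)=\pi(v)$, and $h$ centralizes $D$. It follows that
\begin{equation}\label{E:phi}
\phi(uv)=u\,\phi(vu)\qquad\text{and}\qquad\phi(vD^+)=a\,\pi(v).
\end{equation}
Define a $G$-invariant form on $P$ by
\[
\beta(v,w):=\sum_{g\in G}\big\langle t\,\phi(gv),\phi(tgw)\big\rangle .
\]
The first equation in \eqref{E:phi} gives
\[
\beta(vu,w\,{}^tu)=\sum_{g\in G}\big\langle({}^tu)^{-1}t\,\phi(ugv),({}^tu)^{-1}\phi(tugw)\big\rangle=\beta(v,w).
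\]
Replacing $g$ by $tg$, and using the symmetry of $\langle\ ,\ \rangle$, we also get
\begin{align*}
\beta(w,v)&=\sum_{g\in G}\big\langle\phi(t^2gv),t\,\phi(tgw)\big\rangle\\
&=\sum_{g\in G}\big\langle t^2\phi(gvt^2),t\,\phi(tgw)\big\rangle=\beta(vt^2,w).
\end{align*}

To show that $\beta$ is perfect we reduce modulo $J(\cO)$, keeping the same names for all maps. The rule $\pi(v)\mapsto vD^+$ defines a $kG$-isomorphism $\iota$ from $S$ onto $\soc(\ov P)$, and $\phi\iota$ is the action of $a$ on $S$, by \eqref{E:phi}. Consider the linear map $\theta:=a^\circ t^{-1}\phi\,t:\ov P\to S$ and its norm $\Theta:=\sum_{g\in G}g^{-1}\theta g$. For $x\in S$ and $w\in\ov P$ we have
\[
\beta(\iota x,w)=\sum_{g\in G}\big\langle tagx,\phi(tgw)\big\rangle=\langle x,\Theta w\rangle .
\]
Now $\rho\mapsto\tr(\rho\iota)$ is a $G$-invariant linear function on $\op{Hom}_k(\ov P,S)$. As this module is projective, the function vanishes on the kernel of the norm. But $\tr(\theta\iota)=\tr_S(a^\circ t^{-1}at)\ne0$, by Lemma~\ref{lem:idempotent}. So $\Theta\neq0$. Thus the left radical of $\beta$ on $\ov P$ is a submodule which does not contain the irreducible socle. It is therefore zero.
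\end{proof}

We now transport forms along the Morita equivalence, in the manner of hermitian Morita theory; see \cite{WZ} for a related treatment of group algebras.

\begin{proof}[Proof of Theorem \ref{thm:D}]
(1) Let $R$ be $k$ or $K$ and let $V$ be an $RD$-module. Let $V^\vee$ be $\op{Hom}_R(V,R)$ with the action given by $(uf)({}^tu\,y)=f(y)$. Then the twisted forms on $V$ are the $RD$-homomorphisms $V\to V^\vee$.

Let $D$ act on $X:=P\otimes_\cO V^\vee$ and $Y:=P\otimes_\cO V$ by $u(v\otimes x)=vu^{-1}\otimes ux$. Together, $\beta$ and evaluation give a perfect $G$-invariant pairing of $X$ with $Y$. By \eqref{E:beta} it is unchanged when $u$ acts on $X$ and ${}^tu$ acts on $Y$. So $X^D\cong(Y_D)^*$. As $X$ is a free $RD$-module, the norm identifies $X_D$ with $X^D$. We obtain an $RG$-isomorphism
\[
P\otimes_{\cO D}V^\vee\cong(P\otimes_{\cO D}V)^* .
\]
As $P\otimes_{\cO D}-$ is an equivalence, this gives a linear bijection $\gamma\mapsto\hat\gamma$ from twisted forms to invariant forms, under which non-degenerate forms correspond. Explicitly,
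\[
\hat\gamma(v\otimes x,w\otimes y)=\sum_{u\in D}\beta(vu^{-1},w)\,\gamma(ux,y).
\]
Using \eqref{E:beta}, and then substituting $r=(t^2u)^{-1}$, we get
\begin{align*}
\hat\gamma(w\otimes y,v\otimes x)
&=\sum_{u\in D}\beta\big(vt^2,w({}^tu)^{-1}\big)\,\gamma({}^tu\,y,x)\\
&=\sum_{u\in D}\beta(vt^2u,w)\,\gamma(y,t^2u^{-1}t^{-2}x)\\
&=\sum_{r\in D}\beta(vr^{-1},w)\,\gamma^\dagger(rx,y).
\end{align*}
So $\dagger$ corresponds to transposition.

(2) Heights are preserved because $\chi_\psi(1)=\psi(1)\chi_0(1)$. Let $V$ be a $KD$-module affording $\psi$. The indicator $\nu(\chi_\psi)$ is the trace of transposition on the invariant forms on $P\otimes_{\cO D}V$. By (1) it is the trace of $\dagger$ on the twisted forms on $V$. These forms are the fixed points of $D$ on the dual of $V\otimes V$, where $u$ acts as $u\otimes{}^tu$. So the trace of $\dagger$ is the average over $u\in D$ of the trace of $x\otimes y\mapsto{}^tu\,y\otimes t^2ux$. The latter trace is $\psi({}^tu\,t^2u)=\psi((tu)^2)$, and $tu$ runs over $E\setminus D$.
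\end{proof}

\subsection{Case when the defect group is cyclic}

We begin with a standard observation.

\begin{Lemma}\label{lem:quadratic}
Each invariant symmetric form $\gamma$ on a module $M$ in a non-principal $2$-block is the polarization of an invariant quadratic form.
\end{Lemma}

\begin{proof}
The map $v\mapsto\gamma(v,v)$ is additive and invariant, and $M_G=0$. So $\gamma$ is alternating. The quadratic forms which polarize to $\gamma$ then form an affine space over the Frobenius twist $N$ of $M^*$. The obstruction to a fixed point lies in $H^1(G,N)$. This group is zero, as $N$ belongs to a non-principal block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $D=\langle u\rangle$ have order $q$ and set $x:=u-1$. Then $kD=k[x]/(x^q)$ and $M_n=\ov P/\ov Px^n$. A non-zero element of $kD$ has \emph{valuation} $j$ if it is a unit multiple of $x^j$. Let $z\mapsto z'$ be the automorphism of $kD$ with $u'=({}^tu)^{-1}$. Its square is the identity, and \eqref{E:beta} gives $\beta(vz,w)=\beta(v,wz')$.

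As $\op{End}_{kG}(\ov P)=kD$, the invariant forms on $\ov P$ are $\beta_z(v,w):=\beta(vz,w)$, for $z\in kD$. By \eqref{E:beta}, the transpose of $\beta_z$ is $\beta_{t^2z'}$. The radical of $\beta_z$ is $\ov Px^n$ precisely when $z$ has valuation $q-n$. So $M_n$ has a non-degenerate invariant symmetric form if and only if
\begin{equation}\label{E:criterion}
z=t^2z'\quad\text{for some $z\in kD$ of valuation $q-n$.}
\end{equation}
By Lemma~\ref{lem:quadratic}, this is also the condition for $M_n$ to have quadratic type. If $E$ does not split over $D$ then it has a unique involution, and so is cyclic or generalized quaternion. Thus there are three cases.

(1) Suppose that $E$ splits, and choose $t$ with $t^2=1$. Let $f$ be the number of involutions in $E\setminus D$. Then $f$ is the number of $g\in D$ with $g'=g$. So $f\geq2$, and $u'=u^r$ where $r-1$ is an odd multiple of $f$. Hence $x'=x(1+w)$, where $w$ is a unit multiple of $x^{f-1}$. The powers of $xx'$ are solutions of \eqref{E:criterion} of every even valuation. If $z$ has odd valuation $j$, then $z'-z$ is a unit multiple of $x^jw$, by the binomial theorem. This is zero if and only if $j+f-1\geq q$. For $j=q-n$, the condition is $n<f$.

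(2) Suppose that $E$ is cyclic. We may take $u=t^2$, and $u'=u^{-1}$. The map $z\mapsto uz'$ permutes $D$ in $q/2$ orbits of length $2$. So its fixed space has dimension $q/2$, and exactly $q/2$ valuations occur in that space. As $ux'=x$, the elements $x(xx')^j$ are fixed. So the valuations which occur are the odd ones.

(3) Suppose that $E$ is generalized quaternion. Then $u'=u$ and $t^2=1+x^{q/2}$. So \eqref{E:criterion} reads $x^{q/2}z=0$, which holds if and only if $n\leq q/2$.

Finally let $\B$ be principal. Then $G$ has a normal $2$-complement, and we may assume that $G=D$. The standard form $\beta$ on $\ov P=kD$ satisfies \eqref{E:beta} with $t=1$. So the calculation in (1) applies, with $u'=u^{-1}$ and $f=2$. It shows that $M_n$ has a non-degenerate invariant symmetric form if and only if $n=1$ or $n$ is even. The module $M_1$ has odd dimension, so it does not have quadratic type.

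If $n<q$ is even, put $z=x^{q-n-1}$. The invariant quadratic form $v\mapsto\beta(vz,v)$ has polarization $\beta_{z+z'}$, and $z+z'$ has valuation $q-n$. The form vanishes on $\ov Px^n$, as $z(xx')^n=0$. So $M_n$ has quadratic type. For $n=q$ we use the form $\sum_g\alpha_gg\mapsto\sum\alpha_{g_1}\alpha_{g_2}$, where the second sum runs over the cosets $\{g_1,g_2\}$ of the subgroup of order $2$ in $D$.
\end{proof}

\begin{Example}
Let $D$ be cyclic of order at least $8$. There are six possibilities for $E$, and each occurs for the non-principal block of $C_3\rtimes E$, where $\op C_E(C_3)=D$. Theorem~\ref{thm:C} gives:
\[
\begin{array}{l|l}
E&\text{$M_n$ has quadratic type}\\\hline
\text{dihedral}&\text{for all }n\\
\text{semidihedral}&\text{for $n$ even or }n<|D|/2\\
D\times C_2\text{ or modular}&\text{for $n$ even or }n=1\\
\text{cyclic}&\text{for $n$ odd}\\
\text{generalized quaternion}&\text{for }n\leq|D|/2
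\end{array}
\]
In the last two rows the hook $M_1$ has quadratic type, whereas $M_1\langle2\rangle\cong M_{|D|-2}$ has no non-degenerate invariant symmetric form. So Theorem~\ref{thm:A} does not extend to $p=2$.
\end{Example}

\end{document}
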